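\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\Partner}{\mathsf{Partner}}
\newcommand{\tN}{\widetilde N}
\newcommand{\cP}{\mathsf{P}}
\begin{document}

\title{Indexing Primes and Unlabeled Graphs in Average Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give deterministic algorithms that compute a bijection between $\{1,\ldots,P_n\}$ and the $P_n$ primes with $n$ bits, in both directions, in average polynomial time in the sense of Levin. They use no advice and no unproved hypothesis. We do the same for the isomorphism classes of $n$-vertex graphs, where the time is polynomial in the worst case for every index outside the last $2^{-\Omega(n)}$ fraction.

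Both results rest on a general theorem: between any two efficiently compressible sets of equal size there is a bijection computable in average polynomial time. It follows that a language can be indexed and reverse-indexed on average if and only if it is efficiently compressible and its size can be efficiently approximated. These results answer the average-case forms of two questions of Kopparty, Kumar and Saks.
\end{abstract}

\section{Introduction}

Let $P_n$ be the number of $n$-bit primes. An {\em indexing} of these primes is a bijection from $\{1,\ldots,P_n\}$ onto them. The primes may appear in any order, but each must appear exactly once. An efficient indexing is one precise meaning of a ``formula for the primes''. Kopparty, Kumar and Saks~\cite{KKS} solved the analogous problem for irreducible polynomials over finite fields, using advice. They asked whether the isomorphism classes of $n$-vertex graphs can be indexed, and more broadly which sets can be.

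Worst-case polynomial time meets an obstacle in both examples, because an indexing algorithm reveals the size of its set by binary search. No method is known for computing $P_n$ in time $\poly(n)$, or even for finding one $n$-bit prime deterministically in that time~\cite{TCH}. Wilf conjectured that the number $u_n$ of unlabeled graphs on $n$ vertices cannot be computed in time $\poly(n)$ (see~\cite{Wilf} and \cite[Conjecture 1.1]{Pak}).

We show that the obstacle affects only a small fraction of the indices. Both sets have exact indexings computable in {\em average} polynomial time. The main technical result behind this turns approximate counting and approximate compression into an exact bijection.

\subsection{The indexing problem on average}

Write $[N]=\{1,\ldots,N\}$. A {\em family} $S$ assigns a finite set $S_x$ to each string $x$. Throughout, $n\geq2$ is the length of $x$, and all algorithms receive $x$ and are deterministic. For primes and graphs we take $x=1^n$. Elements of $S_x$ are presented by {\em names} of length $\poly(n)$. An element may have several names, just as an unlabeled graph has several adjacency matrices. An algorithm must accept any name, and its time on an element is the maximum over the names.

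A {\em pair-language} is a family $L$ with $L_x\subseteq\{0,1\}^m$, where $1\le m=m(x)\leq\poly(n)$ is efficiently computable and each string is its own name. We write $L\in\cP$ if membership in $L_x$ can be tested in time $\poly(n)$. We call $L$ {\em dense} if $L\in\cP$ and $|L_x|\geq 2^m/\poly(n)$ for all $x$.

An algorithm runs in {\em average polynomial time} on $S$ if there is a constant $c$ such that, for all $x$ and all $\delta\in(0,1]$, it halts within $(n/\delta)^c$ steps on all but at most a $\delta$ fraction of $S_x$. This is the standard notion of Levin~\cite{Levin,BT}. It says that some fixed positive power of the running time has polynomial mean. Taking $\delta<1/|S_x|$ shows that the algorithm halts on every element.

\begin{definition}\label{def:index}
A family $S$ is {\em indexable on average} if there are bijections $f_x:[|S_x|]\to S_x$ such that:
\begin{itemize}
\item $f_x$ (indexing) and $f_x^{-1}$ (reverse-indexing) are computed in average polynomial time.
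\item On every $j>|S_x|$ the indexing algorithm answers {\bf too large}. For a fixed constant $c$ and all $\delta\in(0,1]$, it does so within $(n/\delta)^c$ steps if $j>(1+\delta)|S_x|$.
\end{itemize}
\end{definition}

These algorithms never err. The function they compute is one fixed bijection, and only the running time is averaged.

\subsection{Indexing, approximate counting and compression}

An {\em FPTAS} for $S$ is an algorithm that, given $x$ and an integer $k\geq2$, runs in time $\poly(n,k)$ and outputs an integer $\tN(x,k)$ with
$$(1-1/k)|S_x|\leq\tN(x,k)\leq|S_x|.$$

A {\em matching} between two sets is a bijection between a subset of one and a subset of the other. An algorithm {\em computes} the matching if, given an element of either set, it outputs the partner of that element or reports that there is none.

\begin{definition}\label{def:compress}
A family $S$ is {\em compressible} if there is a constant $c$ such that for every $x$ and $k\geq2$ there are an integer $U\geq1$ and a matching between $S_x$ and $[U]$, both computable in time $\poly(n,k)$, with the following properties:
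\begin{itemize}
\item At least $(1-1/k)|S_x|$ elements of $S_x$ are matched.
\item $U\leq(nk)^c|S_x|$ if $S_x$ is nonempty.
\end{itemize}
The partner of an element of $S_x$ is called its {\em code}.
\end{definition}

This is a weak requirement. A code may waste $O(\log nk)$ bits, so almost all of $[U]$ may be unused, and the codes for different $k$ may be unrelated. Every dense pair-language is compressible: let each string be its own code.

\subsection{Main results}

We begin with the two examples.

\begin{theorem}\label{thm:primes}
The $n$-bit primes are indexable on average.
\end{theorem}

\begin{theorem}\label{thm:graphs}
The isomorphism classes of $n$-vertex graphs are indexable on average. Moreover, there is an integer
$$M_n\geq\left(1-O(n^32^{-n/3})\right)u_n$$
such that the indexing algorithm takes time $\poly(n)$ on every $j\leq M_n$, and the reverse-indexing algorithm takes time $\poly(n)$ on every graph whose index is at most $M_n$.
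\end{theorem}

Under Wilf's conjecture, Theorem~\ref{thm:graphs} cannot be improved to polynomial time on all inputs. Both theorems use the following characterization.

\begin{theorem}\label{thm:char}
A pair-language is indexable on average if and only if it is compressible and has an FPTAS. The ``if'' direction holds for all families.
\end{theorem}

The characterization comes in turn from our main technical result, in which no counting algorithm appears. The two sets only need to have the same size, for whatever reason.

\begin{theorem}\label{thm:bij}
Let $S$ and $S'$ be compressible families with $|S_x|=|S'_x|$ for all $x$. Then there are bijections $S_x\to S'_x$ computable in both directions in average polynomial time.

The bijections can be chosen to extend any matching that is computable in time $\poly(n)$, with running time $\poly(n)$ on the elements it matches.
\end{theorem}

For self-reducible problems, Theorem~\ref{thm:char} makes indexing on average equivalent to approximate counting. Thus knapsack solutions are indexable on average, although counting them is $\#\cP$-hard. It also places indexing among the standard complexity classes. All pair-languages in $\cP$ are indexable on average if and only if $\cP=\mathsf{NP}$, and all dense ones are if and only if $\mathsf{prP}=\mathsf{prBPP}$.

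With advice, the slow indices of any dense set can be confined to the end of the range. For example, $O(n^2)$ bits of advice give an indexing of the $n$-bit primes in which {\em every} $j\leq(1-\delta)P_n$ takes time $\poly(n)/\delta^2$.

We do not claim that the mean running time of our algorithms is polynomial. For algorithms that see a dense set only through membership tests, we prove that it cannot be.

\subsection{Related Work}

Worst-case polynomial indexing algorithms are known for necklaces~\cite{KKS,KRR} and for related objects such as bracelets~\cite{ADGP}. They rely on exact counting. The complexity of ranking in lexicographic order was studied in~\cite{GS,HR}, and worst-case polynomial-time bijections between languages are studied in~\cite{Grochow}.

The closest earlier work is that of Trevisan, Vadhan and Zuckerman~\cite{TVZ}. They compress dense sets in $\cP$ using expanders, and witness sets of self-reducible relations using arithmetic coding. We use both tools, and Lemma~\ref{lem:prefix} is essentially their argument. Their codes come close to the optimal length, but are not bijections onto $[|S_x|]$. Je\v{r}\'abek~\cite{Jer} compares the sizes of sets by efficient maps with an additive error. Jerrum, Valiant and Vazirani~\cite{JVV} proved that randomized approximate counting and almost uniform sampling are equivalent for self-reducible problems.

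The plan of matching most objects cheaply and passing the rest to later stages comes from finitary coding in ergodic theory~\cite{Mesh,KS}. The exponent $1/2$ in our lower bound has a counterpart there, due to Harvey and Peres~\cite{HarveyPeres}. Sending tokens to neighbors in rotation is a standard device in load balancing; see~\cite{RSW}.

Unlabeled graphs can be sampled uniformly~\cite{DW} and encoded within $O(n)$ bits of the optimum~\cite{Naor}. Almost all graphs can be canonically labeled quickly~\cite{Karp,BK}. Our labeling uses parities, in the spirit of Karp's~\cite{Karp}, and walk counts, as in~\cite{VZ}. We combine it with pessimistic estimators~\cite{Rag}. Our approximate count of the primes is a low-precision version of the method of Lagarias and Odlyzko~\cite{LO}.

\subsection{Organization of the paper}

Section~\ref{sec:main} proves Theorems~\ref{thm:bij} and~\ref{thm:char}. Sections~\ref{sec:primes} and~\ref{sec:graphs} treat primes and graphs, and Section~\ref{sec:self} treats self-reducible problems. Section~\ref{sec:open} lists open problems. Appendix~\ref{sec:advice} gives the algorithm with advice. Appendix~\ref{sec:complexity} contains the complexity-theoretic consequences and the lower bound.

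\section{Indexing compressible sets}\label{sec:main}

\subsection{Strategy for the algorithm}

Suppose first that $X$ and $Y$ are subsets of $[U]$ of equal size, and that we can test membership in them. We could cut $[U]$ into short blocks and pair the elements of $X$ with those of $Y$ inside each block. This fails when the sets are distributed differently. So we first spread the contents of each block evenly over its neighbors in an expander. After this single step, most locations hold almost the same number of elements of each set. Pairing them leaves only $U/K$ elements unmatched, and a partner can be found in time $\poly(K,\log U)$.

The leftovers of $X$ and $Y$ again have equal size, and the algorithm just described tests membership in them. We can therefore repeat the construction on the leftovers with a larger $K$. The costs of the rounds multiply, since each round calls the previous one. If we square $K$ each time, their product is still polynomial in the latest $K$. An element pays for a round only if it survived the previous rounds, and very few do.

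For general families, each round works with the codes of Definition~\ref{def:compress} at its own precision.

\subsection{Matching most elements}

A sequence $t_1,\ldots,t_D\in\F_2^m$ is {\em $\epsilon$-biased} if $\left|\frac1D\sum_i(-1)^{\langle\xi,t_i\rangle}\right|\leq\epsilon$ for every nonzero $\xi\in\F_2^m$. Deleting coordinates preserves this property.

\begin{fact}[\cite{AGHP}]\label{fact:bias}
An $\epsilon$-biased sequence in $\F_2^m$ can be listed in time $\poly(m/\epsilon)$.
\end{fact}

\begin{lem}\label{lem:match}
Let $U,K\geq1$ be integers and let $X,Y\subseteq[U]$. There is a matching between $X$ and $Y$ that leaves at most
$$\big||X|-|Y|\big|+U/K$$
elements unmatched on the two sides together. Given membership oracles for $X$ and $Y$, it can be computed in time $\poly(K,\log 2U)$.
\end{lem}

\begin{proof}
Put $\epsilon=1/(4K)$. List an $\epsilon$-biased sequence $t_1,\ldots,t_D$ of vectors with $\lceil\log_22U\rceil$ coordinates, and put $B=8KD$. If $U\leq B$, read both sets and pair their elements in increasing order. Otherwise let $m$ be least with $2^mB\geq U$, so that $2^mB<2U$. Keep only the first $m$ coordinates of each $t_i$.

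Cut $[2^mB]$ into consecutive blocks of length $B$, labeled by $v\in\F_2^m$. Number the elements of $X$ in each block in increasing order. Send the $s$th one in block $v$ to the {\em station} $v+t_i$, where $i\equiv s\pmod D$. Do the same for $Y$. At each station, sort the arrivals from each set and pair them in order until one list runs out.

To find the partner of an element, read its block to learn its station $w$, and then read the blocks $w+t_1,\ldots,w+t_D$. This takes $O(DB)$ queries.

Let $a(v)$ and $b(v)$ be the numbers of elements of $X$ and $Y$ in block $v$. For a function $g$ on $\F_2^m$, write
$$(Mg)(w)=\frac1D\sum_{i=1}^Dg(w+t_i).$$
For each $i$, the number of elements of $X$ sent from block $w+t_i$ along $t_i$ is within $1$ of $a(w+t_i)/D$. So the number of arrivals from $X$ at $w$ is within $D$ of $(Ma)(w)$, and similarly for $Y$. With $g=a-b$, at most $|(Mg)(w)|+2D$ elements are left unmatched at $w$.

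The characters of $\F_2^m$ are eigenvectors of $M$, and the nontrivial ones have eigenvalues of absolute value at most $\epsilon$. Let $\bar g=(|X|-|Y|)/2^m$ be the mean of $g$. By Cauchy--Schwarz, Parseval and the bound $|g|\leq B$,
$$\E_w|(Mg)(w)-\bar g|\leq\left(\E_w|(Mg)(w)-\bar g|^2\right)^{1/2}\leq\epsilon B.$$
The total number of unmatched elements is therefore at most
$$2^m\left(|\bar g|+\epsilon B+2D\right)=\big||X|-|Y|\big|+\frac{2^mB}{2K}\leq\big||X|-|Y|\big|+\frac UK.\qedhere$$
\end{proof}

\subsection{Matching all elements}

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
Fix $x$ and let $N=|S_x|=|S'_x|$. We may assume $N\geq1$. Let $c$ be an integer that serves in Definition~\ref{def:compress} for both families, and put $k_i=n^{2^i}$.

We build the bijection in rounds. Round $0$ is the given matching, which may be empty. Let $R_i\subseteq S_x$ and $R'_i\subseteq S'_x$ be the elements still unmatched after round $i$. Note that $|R_i|=|R'_i|$.

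\medskip
\noindent{\bf Round $i\geq1$:}
\begin{enumerate}
\item Take the codes for $S_x$ and $S'_x$ with parameter $k=k_i$. Let $U$ be the larger of the two range sizes.
\item Let $X,Y\subseteq[U]$ be the sets of codes of the elements of $R_{i-1}$ and $R'_{i-1}$ that have codes.
\item Apply Lemma~\ref{lem:match} to $X$ and $Y$ with $K=(nk)^{c+1}$.
\item Match two elements if their codes are matched.
\end{enumerate}

\paragraph{The number of survivors.}
Let $r$ and $r'$ be the numbers of elements of $R_{i-1}$ and $R'_{i-1}$ without a code. Then $r,r'\leq N/k$ and $\big||X|-|Y|\big|=|r-r'|$. Also $U/K\leq N/k$. Hence
$$|R_i|+|R'_i|\leq r+r'+|r-r'|+N/k\leq3N/k,$$
and so
\begin{equation}\label{eq:survive}
|R_i|=|R'_i|\leq2N/k_i.
\end{equation}
These sets are empty once $k_i>2N$. Thus the rounds together define a bijection.

\paragraph{The cost of a round.}
Let $\Partner_i$ be the following procedure for computing the union of the matchings of rounds $0,\ldots,i$. The procedure $\Partner_0$ is given. For $i\geq1$, on an element $y$ of either side, first call $\Partner_{i-1}(y)$ and return the partner if there is one. Otherwise compute the code of $y$, run the algorithm of Lemma~\ref{lem:match} on it, and decode the result. Report that $y$ is unmatched if it has no code or its code has no partner. To answer a query ``is $z\in X$?'', decode $z$. If $z$ is the code of an element, call $\Partner_{i-1}$ to see whether that element lies in $R_{i-1}$. Queries to $Y$ are answered in the same way.

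Since $n\leq k_i$ and $\log U\leq\poly(n)+O(\log k_i)$, the number of recursive calls and the remaining work are both $\poly(k_i)$. So there is a constant $C$ such that the worst-case time $T_i$ of $\Partner_i$ satisfies $T_0\leq k_0^C$ and $T_i\leq k_i^CT_{i-1}$. Therefore
$$T_i\leq(k_0k_1\cdots k_i)^C\leq k_i^{2C}.$$

\paragraph{Putting things together.}
On input $y$, run $\Partner_0(y),\Partner_1(y),\ldots$ until a partner is found. Given $\delta$, let $i\geq1$ be least with $k_i\geq2/\delta$. Then $k_i\leq\max(n^2,4/\delta^2)$. By~\eqref{eq:survive}, all but a $\delta$ fraction of the elements on each side are matched by round $i$. The time spent on each of these is $O(T_0+\cdots+T_i)=\poly(n/\delta)$.
\end{proof}

\subsection{From bijections to indexings}

The next two lemmas prove Theorem~\ref{thm:char}.

\begin{lem}\label{lem:if}
A compressible family $S$ with an FPTAS is indexable on average.

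Suppose also that an integer $M_x$ and a matching between $[M_x]$ and $S_x$ that covers all of $[M_x]$ are computable in time $\poly(n)$. Then the indexing can be chosen to extend this matching, with time $\poly(n)$ on the indices and elements it covers.
\end{lem}

\begin{proof}
Let $N=|S_x|$. The family $S'_x=[N]$ is compressible: take $U=\max(1,\tN(x,k))$, and let $j$ be its own code if $j\leq\tN(x,k)$. Apply Theorem~\ref{thm:bij}.

It remains to deal with inputs $j>N$. Such a $j$ exceeds $M_x$ and never has a code, so the algorithm above never produces an output on it. Alongside that algorithm, compute $\tN(x,k)$ for $k=2,4,8,\ldots$, and answer {\bf too large} as soon as $(1-1/k)j>\tN(x,k)$. This never happens if $j\leq N$. If $j>(1+\delta)N$, it happens once $k\geq2/\delta$, because then $(1-1/k)(1+\delta)\geq1$. Every $j>N$ satisfies $j>(1+\delta)N$ for some $\delta>0$. Indices with more than $\poly(n)$ bits are rejected by their length.
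\end{proof}

\begin{lem}\label{lem:onlyif}
A pair-language $L$ that is indexable on average has an FPTAS and is compressible.
\end{lem}

\begin{proof}
Let $N=|L_x|$, and let $c$ serve for all the time bounds in Definition~\ref{def:index}. Call $j$ {\em rejected} if the indexing algorithm answers {\bf too large} within $(nk)^c$ steps. Regard $0$ as not rejected. No $j\leq N$ is rejected, and every $j>(1+1/k)N$ is rejected. Binary search between $0$ and $2^{m+2}$ finds a $j$ that is not rejected such that $j+1$ is rejected. Then $N\leq j\leq(1+1/k)N$, and $\lceil j/(1+1/k)\rceil$ is a valid output for an FPTAS.

For compression, take $U=\max(1,2\tN(x,2))$, so that $N\leq U\leq2N$ when $N\geq1$. Match $j$ with $f_x(j)$ if the indexing algorithm on $j$ and the reverse-indexing algorithm on $f_x(j)$ both halt within $(2nk)^c$ steps. This discards at most $N/k$ pairs. The matching is computed from either side by running the two algorithms for that many steps.
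\end{proof}

\begin{cor}\label{cor:dense}
A dense pair-language $L$ is indexable on average if and only if $|L_x|$ can be approximated to within $\pm2^m/k$ in time $\poly(n,k)$.
\end{cor}

\begin{proof}
The language is compressible, and an FPTAS gives such an approximation. Conversely, suppose $|L_x|\geq2^m/n^c$. If $R$ is within $\Delta=2^m/(2kn^c)$ of $|L_x|$, then $\lceil R-\Delta\rceil$ is a valid output for an FPTAS.
\end{proof}

\section{Indexing primes}\label{sec:primes}

To apply Corollary~\ref{cor:dense} we must approximate the prime counting function $\pi(y)$ at every precision, in time polynomial in the reciprocal of the relative error. The classical error term in the prime number theorem is too weak for this. Instead we evaluate Perron's integral numerically, just to the right of the line $\Re s=1$. No information about the zeros of $\zeta$ in the critical strip is needed.

\begin{fact}[{truncated Perron formula; \cite[Corollary 5.3]{MV}}]\label{fact:perron}
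Let $\alpha(s)=\sum_{\ell\geq1}a_\ell\ell^{-s}$ with $|a_\ell|\leq1$. Let $z\geq3$ be half an odd integer, and let $\sigma=1+1/\ln z$ and $T\geq1$. Then
$$\sum_{\ell\leq z}a_\ell=\frac1{2\pi i}\int_{\sigma-iT}^{\sigma+iT}\alpha(s)\frac{z^s}s\,ds+O\!\left(\frac{z\ln z}T\right),$$
with an absolute implied constant.
\end{fact}

\begin{lem}\label{lem:pi}
Given integers $y,k\geq1$, one can approximate $\pi(y)$ to within $\pm y/k$ in time $\poly(k,\log2y)$.
\end{lem}

\begin{proof}
Let $C$ be a sufficiently large constant. If $y\leq Ck^4$, count the primes directly. Otherwise put $z=y+1/2$, $\lambda=\ln z$, $\sigma=1+1/\lambda$ and $T=\lceil Ck\lambda\rceil$.

Apply Fact~\ref{fact:perron} to $\alpha(s)=\log\zeta(s)$. Its coefficient is $1/r$ at each prime power $p^r$ and $0$ elsewhere. The left side differs from $\pi(y)$ by $O(\sqrt z\ln z)$, which is at most $y/(3k)$ since $y>Ck^4$. The error term is also at most $y/(3k)$. As $z^\sigma=ez$, the main term is
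$$\frac{ez}{2\pi}\int_{-T}^TF(t)\,dt,\qquad F(t)=\frac{e^{it\lambda}\log\zeta(\sigma+it)}{\sigma+it}.$$
It suffices to compute this integral of $F$ to within $1/(10k)$.

Absolute convergence of the Dirichlet series gives, on the line $\Re s=\sigma$,
$$|1/\zeta(s)|\leq\zeta(\sigma)\leq1+\lambda,\qquad|\log\zeta(s)|\leq\lambda,\qquad|\zeta'(s)/\zeta(s)|=O(\lambda^2).$$
Hence $|F'(t)|=O(\lambda^2)$. A Riemann sum with step $\eta$, whose samples are accurate to within $\eta$, has error $O(T\eta\lambda^2)$. We can therefore take $1/\eta$ to be a sufficiently large integer of size $\poly(k,\lambda)$.

To obtain the samples, use the identity
$$\zeta(s)=\sum_{\ell\leq H}\ell^{-s}+\frac{H^{1-s}}{s-1}-s\int_H^\infty\{u\}u^{-s-1}\,du,$$
valid for integers $H\geq1$. The last term has absolute value at most $|s|/H$. Since $|\zeta(s)|\geq1/(1+\lambda)$, taking $H=\poly(k,\lambda)$ gives $\log\zeta(s)$ modulo $2\pi i$ to the required accuracy. The branch is found by moving outward from $t=0$, where $\log\zeta$ is real: between consecutive sample points it changes by $O(\eta\lambda^2)<1$. All the arithmetic and elementary functions are needed only to $\poly(k,\lambda)$ bits.
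\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
Primality can be tested in polynomial time~\cite{AKS}, and $P_n=\Omega(2^n/n)$. So the $n$-bit primes form a dense pair-language. Lemma~\ref{lem:pi} approximates $P_n=\pi(2^n-1)-\pi(2^{n-1}-1)$ to within $\pm2^n/k$ in time $\poly(n,k)$. Apply Corollary~\ref{cor:dense}.
\end{proof}

\section{Indexing unlabeled graphs}\label{sec:graphs}

We first index almost all isomorphism classes by an initial interval of integers, in worst-case polynomial time. Lemma~\ref{lem:if} then completes this partial indexing to a bijection. We use the following known results.

\begin{fact}\label{fact:graphs}
\begin{enumerate}
\item $u_n=(1+O(n^22^{-n}))\,2^{\binom n2}/n!$, and Burnside's lemma, summed over cycle types, computes $u_n$ exactly in time $2^{O(\sqrt n)}$~\cite{HP}.
\item Every $n$-vertex graph can be encoded in $\binom n2-n\log_2n+O(n)$ bits so that an isomorphic copy can be decoded. Both operations take polynomial time~\cite{Naor}.
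\item A canonical form of an $n$-vertex graph can be computed in time $\exp(n^{1/2+o(1)})$~\cite{BL}.
\end{enumerate}
\end{fact}

\subsection{Signatures and penalties}

Let $n\geq3$ and $m=\lfloor n/3\rfloor$. Identify a labeled graph on $[n]$ with its adjacency matrix $A$ over $\F_2$. Define vectors in $\F_2^n$ by
$$w_0=(1,\ldots,1),\qquad w_{t+1}=Aw_t.$$
The {\em $t$-signature} of a vertex $v$ is $(w_1(v),\ldots,w_t(v))$. A {\em $t$-cell} is a class of vertices with the same $t$-signature. We order the cells lexicographically by signature.

Let $Z\subseteq\F_2^n$ be the set of vectors of Hamming weight $0$ or $2$. We keep track of two things that can go wrong:
\begin{itemize}
\item $C_t$ is the number of unordered pairs of distinct vertices with equal $t$-signatures.
\item $D_t$ is the number of $z\in Z$ with $w_t+z\in\langle w_0,\ldots,w_{t-1}\rangle$. We set $D_0=0$.
\end{itemize}
Put $\epsilon=n^22^{2m-n}$. For $0\leq t\leq m$, define the {\em penalty}
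$$\Phi_t=2^{t-m}C_t+(m-t)\epsilon+D_t.$$
It depends only on $w_0,\ldots,w_t$ and is unchanged by relabeling the vertices. Its initial value is
\begin{equation}\label{eq:phi0}
\Phi_0=2^{-m}\binom n2+m\epsilon=O(n^32^{-n/3}).
\end{equation}

\begin{lem}\label{lem:penalty}
Let $t<m$. Fix values of $w_1,\ldots,w_t$ that occur for some graph and satisfy $D_1=\cdots=D_t=0$. If $A$ is uniform among the graphs with these values, then $\E[\Phi_{t+1}]\leq\Phi_t$.
\end{lem}

\begin{proof}
Let $W=\langle w_0,\ldots,w_t\rangle$. The hypothesis implies that $w_0,\ldots,w_t$ are independent and that $W$ contains no vector of weight $2$. (Consider the last $w_s$ used in a linear combination that lies in $Z$.)

We claim that $w_{t+1}=Aw_t$ is uniform on a coset of $W^\perp$. The matrix $A$ is uniform on a coset of the space of symmetric matrices $B$ with zero diagonal such that $Bw_s=0$ for all $s<t$. For such $B$ we have $w_s^{\mathsf T}Bw_t=0$ for all $s\leq t$, so $Bw_t\in W^\perp$. Conversely, let $a\in W^\perp$. Choose $b$ with $b^{\mathsf T}w_t=1$ and $b^{\mathsf T}w_s=0$ for $s<t$. Then $B=ab^{\mathsf T}+ba^{\mathsf T}$ lies in the space, and $Bw_t=a$. This proves the claim.

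For distinct vertices $v,v'$, the vector $e_v+e_{v'}$ is not in $W$. So $w_{t+1}(v)=w_{t+1}(v')$ with probability exactly $1/2$, and $\E[C_{t+1}]=C_t/2$. For each $z\in Z$, the probability that $w_{t+1}+z\in W$ is at most $2^{t+1}/2^{n-t-1}\leq2^{2m-n}$. Since $|Z|\leq n^2$, we get $\E[D_{t+1}]\leq\epsilon$. Substituting in the definition of $\Phi_{t+1}$ proves the lemma.
\end{proof}

\subsection{Indexing almost all graphs}

We arrange the labeled graphs in a tree by asking questions. In round $t=1,\ldots,m$, go through the $(t-1)$-cells in order, and for each ask how many of its vertices have $w_t(v)=1$. Stop at the end of round $m$, or at the end of an earlier round $t$ if $D_t>0$. The answers through round $t$ determine the multiset of $t$-signatures, and hence determine $C_t$ and $D_t$.

A node $\tau$ of the tree is a sequence of answers. We identify it with the set of labeled graphs that give those answers, which is a union of isomorphism classes. The tree has depth at most $n^2$, and each node has at most $n+1$ children. If the last answer of $\tau$ belongs to round $t$, with $t=0$ for the root, define
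$$\wt(\tau)=\sum_{A\in\tau}(1-\Phi_t(A)),\qquad q(\tau)=\max\left(0,\left\lceil\wt(\tau)/n!\right\rceil\right).$$
We call $q(\tau)$ the {\em quota} of $\tau$. It is a number of isomorphism classes that $\tau$ is guaranteed to supply.

\begin{claim}\label{cl:compute}
The quota of a node can be computed in time $\poly(n)$.
\end{claim}

\begin{proof}
The root is handled by~\eqref{eq:phi0}. Let $\tau$ be a node in round $t\geq1$. The {\em record} of a graph in $\tau$ assigns to each vertex its $t$-signature if its $(t-1)$-cell has been asked about, and its $(t-1)$-signature otherwise. The answers determine the record up to a permutation of the vertices. By symmetry, $\wt(\tau)$ equals the number of distinct rearrangements of the record, which is a multinomial coefficient, times the sum of $1-\Phi_t$ over the graphs with one fixed record.

Fixing the record fixes $w_0,\ldots,w_{t-1}$ and some coordinates of $w_t$. The graphs with this record are exactly the solutions of the equations $Aw_{s-1}=w_s$ for $1\le s<t$, together with the equations for those coordinates of $Aw_{t-1}$. These equations are linear in $A$. On their solution space, $C_t$ and $D_t$ are sums of $O(n^2)$ indicators of affine conditions on $Aw_{t-1}$. Gaussian elimination counts the solutions satisfying each condition. It also detects answer sequences that no graph gives.
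\end{proof}

\begin{claim}\label{cl:quota}
The quota of an internal node is at most the sum of the quotas of its children.
\end{claim}

\begin{proof}
If $\tau$ is in the middle of a round, its weight equals the total weight of its children. If $\tau$ ends round $t$, split it according to the values of $w_1,\ldots,w_t$ and apply Lemma~\ref{lem:penalty} to each part. This shows that $\wt(\tau)$ is at most the total weight of the children. The function $a\mapsto\max(0,\lceil a\rceil)$ is monotone and subadditive, so the claim follows.
\end{proof}

\begin{claim}\label{cl:leaf}
A leaf $\tau$ with $q(\tau)>0$ contains exactly $q(\tau)$ isomorphism classes. They can be indexed and reverse-indexed in time $\poly(n)$.
\end{claim}

\begin{proof}
The penalty is constant on $\tau$, and it is less than $1$ because $q(\tau)>0$. So $\tau$ ends round $m$ and $C_m=D_m=0$, which gives $\Phi_m=0$. The $m$-signatures are distinct, so each class in $\tau$ has exactly one member whose signatures increase with the vertex label. These members are the solutions of the linear system for the sorted record, and so they form an affine space, say of size $2^d$. There are $n!$ records, so $\wt(\tau)=|\tau|=n!\,2^d$ and $q(\tau)=2^d$. Index the affine space by coordinates in the basis produced by Gaussian elimination. To reverse-index a graph, first sort its vertices by signature.
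\end{proof}

\begin{lem}\label{lem:almost}
Let $M_n$ be the quota of the root. Then $M_n\geq(1-O(n^32^{-n/3}))u_n$. There is a matching between $[M_n]$ and the isomorphism classes that covers all of $[M_n]$ and is computable in time $\poly(n)$.
\end{lem}

\begin{proof}
We have $M_n\geq(1-\Phi_0)2^{\binom n2}/n!$, so the bound follows from~\eqref{eq:phi0} and Fact~\ref{fact:graphs}(1).

Given $j\in[M_n]$, start at the root and maintain $1\leq j\leq q(\tau)$. At an internal node, move to the first child at which the running total of the children's quotas reaches $j$, and subtract the quotas of the earlier children from $j$. Such a child exists by Claim~\ref{cl:quota}. At a leaf, output the $j$th class of Claim~\ref{cl:leaf}. Distinct indices reach distinct leaves or distinct positions in one leaf, so they give distinct classes.

Given a graph, find its leaf. If the leaf has quota $0$, the class is unmatched. Otherwise take its position in the leaf and walk up to the root, adding the quotas of the earlier siblings at each step. If the value ever exceeds the quota of the current node, the class is unmatched. Otherwise the final value is its index. Both directions take polynomial time by Claim~\ref{cl:compute}.
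\end{proof}

\subsection{Indexing all graphs}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
We check the hypotheses of Lemma~\ref{lem:if}. Choose $n_0\ge3$ so that $M_n\geq(1-2^{-n/4})u_n$ for all $n\geq n_0$.

If $n\geq n_0$ and $k\leq2^{n/4}$, then $M_n$ is a valid output for an FPTAS. The matching of Lemma~\ref{lem:almost}, with $U=M_n$, satisfies Definition~\ref{def:compress}.

In all other cases $2^{O(n)}\leq\poly(k)$, so we can compute $u_n$ exactly by Fact~\ref{fact:graphs}(1). Let the code of a class be the encoding in Fact~\ref{fact:graphs}(2) of its canonical form, read as an integer. This is well defined and injective on classes. Its range has size $U\leq2^{O(n)}u_n\leq\poly(k)\,u_n$, since $u_n\geq2^{\binom n2}/n^n$. To decide whether $z$ is a code, decode $z$ and check that the resulting graph has code $z$. By Fact~\ref{fact:graphs}(3), all of this takes time $\poly(n,k)$.

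Now apply Lemma~\ref{lem:if}, extending the matching of Lemma~\ref{lem:almost}.
\end{proof}

\section{Indexing solutions of self-reducible problems}\label{sec:self}

For a pair-language $L$ and a string $w$, let $N_x(w)$ be the number of elements of $L_x$ with prefix $w$. Call $L$ {\em self-reducible} if from $(x,w)$ one can compute in polynomial time an instance $x'$ with $|L_{x'}|=N_x(w)$. For such languages, approximate counting already supplies compression.

\begin{lem}[cf.~\cite{TVZ}]\label{lem:prefix}
If the prefix counts $N_x(w)$ have an FPTAS, then $L$ is compressible. For nonempty $L_x$, one can give every element a code and take $U\leq4|L_x|$.
\end{lem}

\begin{proof}
Let $\tN(w)$ be the estimate of $N_x(w)$ with $k=2m$. It is zero exactly when $N_x(w)$ is, so we can detect an empty $L_x$. Assume $N=|L_x|\geq1$. Assign $[0,1)$ to the empty prefix $\Lambda$. If $|w|<m$ and $N_x(w)>0$, split the interval of $w$ into half-open intervals for $w0$ and $w1$, in the ratio $\tN(w0):\tN(w1)$. The child $wb$ receives at least a $(1-\frac1{2m})N_x(wb)/N_x(w)$ fraction. Thus every $y\in L_x$ receives an interval of length at least $(1-\frac1{2m})^m/N\geq1/(2N)$.

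Put $U=4\tN(\Lambda)$, so that $2N\leq U\leq4N$. The code of $y$ is the least $z\in[U]$ such that $(z-1)/U$ lies in the interval of $y$. To decode $z$, follow this point down to an element $y$ and check that the code of $y$ is $z$.
\end{proof}

Together with Theorem~\ref{thm:char}, this gives the following.

\begin{cor}
A self-reducible pair-language is indexable on average if and only if it has an FPTAS.
\end{cor}

For example, the solutions of a knapsack inequality are indexable on average, by the FPTAS of~\cite{GKM}. So are the independent sets of a graph of maximum degree at most $5$, by~\cite{Weitz}. In both cases exact counting, and hence worst-case indexing, is $\#\cP$-hard.

\section{Open Problems}\label{sec:open}

\begin{enumerate}
\item Can primes or unlabeled graphs be indexed with polynomial {\em mean} running time? By Theorem~\ref{thm:lower}, density and membership tests alone will not suffice.
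\item Can unlabeled graphs be indexed in worst-case time $2^{O(\sqrt n)}$, the time in which Burnside's lemma counts them?
\item Is there an indexing of the primes, perhaps with advice, that takes polynomial time on all but an $n^{-\omega(1)}$ fraction of the indices?
\end{enumerate}

\appendix

\section{Alternative indexing algorithm using advice}\label{sec:advice}

With advice, we can bound the time on each individual index. We hash the set into nested buckets, using limited independence as in~\cite{BGP}, and give each bucket a quota that it is sure to fill.

\begin{fact}[\cite{BR}]\label{fact:BR}
Let $r\geq4$ be even, and let $Q$ be a sum of $r$-wise independent random variables in $[0,1]$ with $\E[Q]=\mu$. For all $a>0$,
$$\Pr[|Q-\mu|\geq a]\leq8\left((r\mu+r^2)/a^2\right)^{r/2}.$$
\end{fact}

\begin{theorem}\label{thm:advice}
Let $X\subseteq\{0,1\}^m$ have size $N=\rho2^m\geq1$. Given a membership oracle for $X$ and $O(m^2)$ bits of advice, one can compute a bijection $f:[N]\to X$ and its inverse. For every $j\in[N]$, the time on $j$ and on $f(j)$ is at most $\poly(m)/(\rho\delta^2)$, where $\delta=(N-j+1)/N$.
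\end{theorem}

\begin{proof}
Identify $\{0,1\}^m$ with $\F_{2^m}$ and put $r=2m+4$. Let $h$ be a random polynomial of degree less than $r$, so that its values are $r$-wise independent and uniform. For $0\leq\ell\leq m$, a {\em bucket of level $\ell$} is the set of $y\in X$ for which $h(y)$ begins with a given string of length $m-\ell$. Its expected size is $\mu_\ell=\rho2^\ell$. Define
$$q_{-1}=0,\qquad q_\ell=\max\left(0,\left\lfloor\mu_\ell-4\sqrt{r\mu_\ell}\right\rfloor\right)\quad(0\leq\ell<m),\qquad q_m=N.$$
Since $\mu_\ell=2\mu_{\ell-1}$, we have $q_\ell\geq2q_{\ell-1}$.

If $\ell<m$ and $q_\ell>0$, then $\mu_\ell\geq r$. By Fact~\ref{fact:BR}, a bucket of level $\ell$ then has fewer than $q_\ell$ elements with probability at most $8\cdot8^{-r/2}=8^{-m-1}$. There are fewer than $2^{m+1}$ buckets. So some nonconstant $h$ gives every bucket of every level $\ell$ at least $q_\ell$ elements. The advice consists of this $h$, the number $N$ and a description of the field.

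Process the levels upward. Each bucket of level $\ell$ {\em claims} its $q_\ell-2q_{\ell-1}$ lexicographically first elements that were not claimed at lower levels. By induction, exactly $2q_{\ell-1}$ of its elements were claimed at lower levels, so enough remain. The levels up to $\ell$ claim $2^{m-\ell}q_\ell$ elements in all, and the levels up to $m$ claim all of $X$. Define $f$ by listing the claimed elements by level, then by bucket, then lexicographically.

From $j$, simple arithmetic gives the level $\ell$, the bucket and the position among that bucket's claims. We list the bucket by solving $h(y)=z$ for $2^\ell$ values of $z$ and testing the roots for membership. Root finding in $\F_{2^m}$ takes deterministic time $\poly(m)$~\cite{Ber}. We then simulate all claims inside the bucket. The total time is $2^\ell\poly(m)$. For the inverse, do the same for the buckets of levels $0,1,\ldots$ containing $y$, until $y$ is claimed.

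It remains to bound $2^\ell$ when $\ell\geq1$. Write $\mu=\mu_{\ell-1}$. Since $j>2^{m-\ell+1}q_{\ell-1}=Nq_{\ell-1}/\mu$, we have
$$\delta\leq1-q_{\ell-1}/\mu\leq(4\sqrt{r\mu}+1)/\mu.$$
So either $\mu<1$ or $\delta\leq5\sqrt{r/\mu}$. In both cases $2^\ell=2\mu/\rho\leq50r/(\rho\delta^2)$.
\end{proof}

For the primes $\rho=\Omega(1/n)$, which gives the bound stated in the introduction.

The theorem also applies to self-reducible problems that have only a randomized approximation scheme, such as the perfect matchings of a bipartite graph~\cite{JSV}. After amplification, some random tape of polynomial length gives good estimates for all prefixes of a given instance. Add this tape to the advice. Lemma~\ref{lem:prefix} then identifies the solutions with an efficiently recognizable set of density at least $1/8$.

\section{Complexity of indexing on average}\label{sec:complexity}

\subsection{Indexing and complexity classes}

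\begin{theorem}
\begin{enumerate}
\item Every pair-language in $\cP$ is indexable on average if and only if $\cP=\mathsf{NP}$.
\item Every dense pair-language is indexable on average if and only if $\mathsf{prP}=\mathsf{prBPP}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Stockmeyer~\cite{Sto} showed that every $\#\cP$ function has an FPTAS with a $\Sigma_2^{\cP}$ oracle. If $\cP=\mathsf{NP}$, the oracle can be removed, and Lemmas~\ref{lem:prefix} and~\ref{lem:if} apply. Conversely, if the satisfying assignments of formulas are indexable on average, then Lemma~\ref{lem:onlyif} gives an FPTAS for them. An FPTAS decides satisfiability.

(2) If $\mathsf{prP}=\mathsf{prBPP}$, the acceptance probability of a circuit can be approximated to within $\pm1/k$ in time polynomial in its size and $k$. Conversely, such an algorithm for $k=10$ gives $\mathsf{prP}=\mathsf{prBPP}$ (see~\cite{Gol}). The ``if'' direction now follows from Corollary~\ref{cor:dense}. For the other direction, apply that corollary to the dense language
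$$L_C=\{0y:y\in\{0,1\}^m\}\cup\{1y:C(y)=1\},$$
where $C$ is a circuit with $m$ inputs. Its size determines the acceptance probability of $C$.
\end{proof}

The authors of~\cite{KKS} also asked for a disproof of the conjecture that every pair-language in $\cP$ with an efficient counting algorithm can be efficiently indexed. By Corollary~\ref{cor:dense}, the conjecture is true on average for dense languages. Without density it fails, even on average, unless integers can be factored in polynomial time. To see this, let the only element of $L_x$ be the sorted list of prime factors of the integer $x$, with multiplicity. Then $L\in\cP$ by~\cite{AKS}, the count is always $1$, and evaluating the index $1$ factors $x$.

\subsection{A lower bound for algorithms using membership tests}

In Theorem~\ref{thm:advice}, the fraction of indices that need more than $t$ queries decays like $t^{-1/2}$. We show that an algorithm without advice cannot have a faster polynomial decay, even if it knows the size of the set.

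\begin{theorem}\label{thm:lower}
Let $U$ be even. Suppose that an algorithm with a membership oracle for $X$ computes a bijection $[U/2]\to X$ for every $X\subseteq[U]$ of size $U/2$. Let $4\leq t\leq\sqrt U/2$ be an integer. For uniformly random $X$ and $j$, the algorithm makes at least $t$ queries with probability $\Omega(1/\sqrt{t\ln t})$. In particular, the mean number of queries is at least $U^{1/4-o(1)}$.
\end{theorem}

\begin{proof}
We may assume that no query is repeated. For an arbitrary $X\subseteq[U]$, call $j$ {\em fast} if the algorithm halts after fewer than $t$ queries, and {\em slow} otherwise. The fast indices produce distinct elements of $X$. Otherwise at most $2t$ membership values would witness an error, and they could be extended to a set of size $U/2$. So for every $X$, at least $U/2-|X|$ indices are slow.

Put $\eta=1/\sqrt{t\ln t}$, and let $X$ contain each element independently with probability $1/2-\eta$. Then a random index is slow with probability at least $2\eta$. Pad or truncate every run to exactly $t$ distinct queries. Whether $j$ is slow is determined by $j$ and the string of $t$ answers. A string with $s$ negative answers has probability
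$$2^{-t}(1+2\eta)^s(1-2\eta)^{t-s}\leq2^{-t}e^{2\eta(2s-t)}.$$
By Hoeffding's inequality, $2s-t\leq2\eta t+\sqrt{2t\ln t}$ except with probability $1/t$. When this inequality holds, the string has probability at most $e^62^{-t}$.

If instead $X$ is a uniformly random set of size $U/2$, every answer string has probability at least $2^{-t}(1-2t/U)^t\geq2^{-t-1}$. So a random index is slow with probability at least $(2\eta-1/t)/(2e^6)\geq\eta/(2e^6)$. Taking $t=\lfloor\sqrt U/2\rfloor$ gives the bound on the mean.
\end{proof}

\end{document}
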